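\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\uloc}{\mathrm{uloc}}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\bnorm}[1]{\big\| #1 \big\|}
\renewcommand{\div}{\operatorname{div}}

\begin{document}

\title{A pointwise majorant for mild Navier-Stokes flows\\ in Wiener amalgam spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the three theorems of Bradshaw, Lai and Tsai on mild solutions of the Navier-Stokes equations with data in the Wiener amalgam spaces $E^r_q$. One contraction argument yields a solution that is bounded at every point by a constant times the Poisson integral of $|u_0|$ at height $\sqrt t$. The solution inherits its decay estimates and spacetime integral bounds from this explicit function, so no spacetime integral estimate of the Duhamel term is needed. The proof also makes the smallness conditions independent of the spacetime exponents and enlarges the range of the global bounds.
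\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the Cauchy problem for the Navier-Stokes equations
\begin{equation}\label{NS}
\partial_t u-\Delta u+u\cdot\nabla u+\nabla\pi=0,\qquad \div u=0,\qquad u(\cdot,0)=u_0,
\end{equation}
in $\R^3$, with $u_0$ in a Wiener amalgam space $E^r_q$. For $1\le p,q\le\infty$ these spaces are normed by
\[
\norm{f}_{E^p_q}=\bnorm{\norm{f}_{L^p(B_1(k))}}_{\ell^q(k\in\ZZ^3)}.
\]
Thus $E^p_p=L^p$, and we write $L^p_\uloc$ for $E^p_\infty$. By a \emph{mild solution} of \eqref{NS} we mean a solution of
\begin{equation}\label{mild}
u=e^{t\Delta}u_0-B(u,u),\qquad
B(f,g)_i(x,t)=\int_0^t\!\!\int_{\R^3}\partial_lS_{ij}(x-y,t-\tau)\,(f_lg_j)(y,\tau)\,dy\,d\tau,
\end{equation}
where $S$ is the Oseen tensor.

Mild solutions were constructed in $L^r$, $3<r<\infty$, by Fabes, Jones and Rivi\`ere \cite{FJR}, in $L^3$ by Kato \cite{Kato}, and in $L^r_\uloc$ by Maekawa and Terasawa \cite{MaTe}. Bradshaw, Lai and Tsai \cite{BLT} extended the theory to $E^r_q$ for all $r\ge3$ and $q\ge1$, and proved spacetime integral bounds in this scale. Their proof runs a separate Picard iteration for each family of norms, each with its own linear and bilinear estimates; see \cite[Lemmas 2.1, 2.4, 2.7, 2.8, 3.1, 3.2]{BLT}. Lai \cite{Lai} follows the same scheme for the MHD and viscoelastic systems. We know of no other proof.

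Our goal is to derive the main results of \cite{BLT}, its Theorems 1.1--1.3, from the single inequality
\begin{equation}\label{pointwise}
|u(x,t)|\le C\,(P_{\sqrt t}*|u_0|)(x),
\end{equation}
where $P_y$ is the Poisson kernel. Every norm to be estimated is monotone in $|u|$, so \eqref{pointwise} turns each nonlinear bound into a linear one. The argument draws on the following earlier work.

\begin{enumerate}
\item The linear inequality \eqref{HL} goes back to Hardy and Littlewood, and its proof by Marcinkiewicz interpolation to Flett \cite{Flett}. The version for the heat semigroup is the estimate of Giga \cite{Giga} used in \cite{Kato,BLT}.

\item Calder\'on \cite{Calderon} solved \eqref{mild} through pointwise bounds by maximal functions. Lemari\'e-Rieusset \cite{LR,LRsurvey} has developed the use of dominating functions for \eqref{mild} systematically.

\item Amalgam norms are estimated in \cite{MaTe,BLT} by separating near and far contributions. We do this once, in Lemma \ref{lem:loc}.

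\item Ishige, Kawakami and Okabe \cite{IKO1,IKO2} introduced time-changed fractional heat kernels as majorants for scalar nonlinear parabolic equations. The kernel $P_{\sqrt t}$ is one of theirs. Lemma \ref{lem:kernel} and Proposition \ref{prop:dom} adapt \cite[Theorem 1.1 and the proof of Theorem 1.2]{IKO2} to the Oseen tensor, and this is the key borrowed idea.
\end{enumerate}

Our contribution is to show that this majorant carries the whole theory of mild solutions in amalgam spaces. No result of \cite{BLT,IKO1,IKO2} is used. The separate results on weak solutions in \cite[Section 4]{BLT} are not treated here.

\subsection{Spacetime integrals}

For $0<T\le\infty$ we use the two norms of \cite{BLT},
\[
\norm{u}_{L^s_TE^p_q}=\bnorm{\norm{u(t)}_{E^p_q}}_{L^s(0,T)},\qquad
\norm{u}_{E^{s,p}_{T,q}}=\bnorm{\norm{u}_{L^s(0,T;L^p(B_1(k)))}}_{\ell^q(k\in\ZZ^3)}.
\]
Like $\norm{\cdot}_{E^p_q}$, they decrease as $q$ increases. Minkowski's inequality gives
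\begin{equation}\label{mink}
\norm{u}_{L^s_TE^p_q}\le\norm{u}_{E^{s,p}_{T,q}}\qquad\text{if }q\le s.
\end{equation}
We call $(r,s,p)$ \emph{admissible} if
\[
1<r<\infty,\qquad r\le s\le\infty,\qquad \frac2s+\frac3p=\frac3r .
\]
In that case $r\le p\le3r$. We write $\norm{\cdot}_p$ for the norm of $L^p(\R^3)$. Constants in spacetime integral bounds may depend on the exponents, and those in Lemma \ref{lem:uniq} on $\rho$. All other constants are absolute.

\subsection{Mild solutions in amalgam spaces}

The three theorems below are numbered as in \cite{BLT}, and each contains its counterpart there.

\begin{theorem}[Subcritical data]\label{thm1}
There is $c>0$ with the following property. Let $3<r\le\infty$ and $1\le q\le\infty$, let $u_0\in E^r_q$ be divergence free, and let $0<T<\infty$ satisfy
\[
\big(T^{\frac12-\frac3{2r}}+T^{\frac12}\big)\norm{u_0}_{E^r_q}\le c .
\]
Then \eqref{NS} has exactly one mild solution $u\in L^\infty(0,T;E^r_q)$. It lies in $C((0,T];E^r_q)$, and
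\[
\sup_{0\le t\le T}\norm{u(t)}_{E^r_q}\le C\norm{u_0}_{E^r_q},\qquad
\lim_{t\to0^+}\norm{u(t)-e^{t\Delta}u_0}_{E^r_q}=0 .
\]
If $r,q<\infty$, then $u\in C([0,T];E^r_q)$. If $(r,s,p)$ is admissible, $q\le m\le\infty$ and $\epsilon>0$, then
\begin{equation}\label{st1}
\norm{u}_{E^{s,p}_{T,m}}+\one_{q\le s}\norm{u}_{L^s_TE^p_m}\le C\big(1+T^{\frac1s+\epsilon}\big)\norm{u_0}_{E^r_q}.
\end{equation}
\end{theorem}

\emph{Comments on Theorem \ref{thm1}:}
\begin{enumerate}
\item In \cite{BLT} the spacetime bound requires a further restriction on $T$, which is not needed here.
\item The factor $1+T^{1/s+\epsilon}$ also arises in the proof in \cite{BLT}, where it is absorbed into $C$. Constant solutions show that some growth in $T$ is unavoidable when $s<\infty$.
\end{enumerate}

\begin{theorem}[Critical data I]\label{thm2}
There is $c>0$ with the following property. Let $1\le q\le\infty$ and $0<T<\infty$, and let $u_0\in E^3_q$ be divergence free with $(1+T^{1/2})\norm{u_0}_{E^3_q}\le c$. Then \eqref{NS} has exactly one mild solution such that
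\begin{equation}\label{class2}
\sup_{0<t<T}t^{\frac14}\norm{u(t)}_{E^6_q}\le2\sup_{0<t<T}t^{\frac14}\norm{e^{t\Delta}u_0}_{E^6_q}.
\end{equation}
It lies in $C((0,T);E^3_q)$, and
\begin{equation}\label{bound2}
\norm{u}_{L^\infty_TE^3_q}+\norm{t^{\frac12}u}_{L^\infty_TE^\infty_q}\le C(1+T^{\frac12})\norm{u_0}_{E^3_q}.
\end{equation}
If $q<\infty$, then $u\in C([0,T);E^3_q)$. If $q=\infty$, then $u(t)\to u_0$ in $L^3(K)$ as $t\to0^+$ for every ball $K$. Finally, \eqref{st1} holds with $r=3$ whenever $3\le s\le\infty$, $\frac2s+\frac3p=1$, $q\le m\le\infty$ and $\epsilon>0$.
\end{theorem}

\emph{Comments on Theorem \ref{thm2}:}
\begin{enumerate}
\item The smallness condition for \eqref{st1} does not depend on $s$, whereas it does in \cite{BLT}.
\item For $q=\infty$, convergence to the data is obtained in \cite{BLT} in $L^{3-\delta}(K)$, $0<\delta\le2$.
\end{enumerate}

\begin{theorem}[Critical data II]\label{thm3}
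Let $1\le q\le3$ and $\frac1{q_2}=\frac1q-\frac13$. For each divergence free $u_0\in E^3_q$ there is $T\in(0,\infty]$ such that \eqref{NS} has exactly one mild solution with
\begin{equation}\label{class3}
u\in BC([0,T);E^3_q),\qquad t^{\frac12}u\in L^\infty(0,T;E^\infty_{q_2}).
\end{equation}
One can take $T=\infty$ if $\norm{u_0}_{E^3_q}\le c$, where $c>0$ is an absolute constant.

Let $3\le s\le\infty$, $\frac2s+\frac3p=1$ and $q\le m\le\infty$. Then $u\in E^{s,p}_{T_1,m}$ for every finite $T_1\le T$. If moreover
\begin{equation}\label{mcond}
s<\infty,\qquad m\ge m_1\ \text{ where }\ \frac2s+\frac3{m_1}=\frac3q,\qquad m>m_1\ \text{ if }q=1,
\end{equation}
then, also when $T=\infty$,
\begin{equation}\label{st3}
\norm{u}_{E^{s,p}_{T,m}}+\norm{u}_{L^s_TE^p_m}\le C\norm{u_0}_{E^3_q}.
\end{equation}
\end{theorem}

\emph{Comments on Theorem \ref{thm3}:}
\begin{enumerate}
\item In \cite{BLT} the smallness conditions for the global spacetime bounds depend on $q$, $s$ and $m$.
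\item Besides \eqref{mcond}, \cite{BLT} assumes $m>p'=\frac p{p-1}$ for the first norm in \eqref{st3}. For the second it assumes $m\ge p'$, and also $m\ge p$ when $3s<5q$. All these conditions are removed. The possibility of relaxing the last one is raised in \cite[Comment 4 on Theorem 1.3]{BLT}.
\end{enumerate}

\medskip\noindent\textbf{Organization:} Section \ref{sec2} estimates the right side of \eqref{pointwise}. Section \ref{sec3} constructs a solution satisfying \eqref{pointwise} and deduces the three theorems.

\section{Linear estimates for the Poisson integral}\label{sec2}

Let $\Gamma_t$ be the heat kernel. We take as known the pointwise bounds of Solonnikov \cite{Solonnikov},
\begin{equation}\label{oseen}
|\nabla S(x,t)|\lesssim(|x|+\sqrt t)^{-4},\qquad |\partial_t\nabla S(x,t)|\lesssim(|x|+\sqrt t)^{-6}.
\end{equation}
The Poisson kernel $P_y(x)=\pi^{-2}y\,(|x|^2+y^2)^{-2}$ has integral $1$ and satisfies $P_y*P_{y'}=P_{y+y'}$; see \cite[Chapter III]{Stein}. Set
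\begin{equation}\label{H}
H_t(x)=P_{\sqrt t}(x)\approx\frac{\sqrt t}{(|x|+\sqrt t)^4}.
\end{equation}

\begin{lemma}\label{lem:kernel}
There is a constant $A$ such that, for $0<\tau<t$,
\[
\Gamma_t\le AH_t,\qquad|\nabla S(\cdot,t)|\le At^{-\frac12}H_t,\qquad H_{t-\tau}*H_\tau\le\sqrt2\,H_t .
\]
\end{lemma}

\begin{proof}
The first two bounds follow from \eqref{H} and \eqref{oseen}. For the third, $H_{t-\tau}*H_\tau=P_y$ with $y=\sqrt{t-\tau}+\sqrt\tau\in[\sqrt t,\sqrt{2t}]$, and $P_y(x)/y$ decreases in $y$.
\end{proof}

We record some elementary facts. By Young's inequality and scaling,
\begin{equation}\label{young}
\norm{H_t*h}_p\lesssim t^{-\frac32(\frac1r-\frac1p)}\norm{h}_r,\qquad1\le r\le p\le\infty .
\end{equation}
Any ball of radius $2$ is covered by a bounded number of the balls $B_1(k)$. Hence translations are uniformly bounded on $E^r_q$, and Minkowski's inequality gives
\begin{equation}\label{conv}
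\norm{\phi*f}_{E^r_q}\lesssim\norm{\phi}_1\norm{f}_{E^r_q}.
\end{equation}
If $r,q<\infty$, then $C_c(\R^3)$ is dense in $E^r_q$, so translation is continuous there. For $\phi_t=\Gamma_t$ or $H_t$ we have $\phi_t*f-f=\int\phi_1(z)\,[f(\cdot-\sqrt t\,z)-f]\,dz$. By dominated convergence, for $f\in E^r_q$ with $r<\infty$ and $t\to0^+$,
\begin{equation}\label{approx}
\phi_t*f\to f\quad\text{in $L^r(K)$ for every ball $K$, and in $E^r_q$ if $q<\infty$.}
\end{equation}

\subsection{Localization and decay estimates}

For the rest of this section $1\le r,q\le\infty$ and $0\le f\in E^r_q$. Put
\[
U(t)=H_t*f,\qquad f_k=f\,\one_{B_2(k)},\qquad g=\one_{B_1(0)}*f,\qquad V(t)=H_{1+t}*g .
\]
Since $g\le\norm{f_k}_1\lesssim\norm{f_k}_r$ on $B_1(k)$, we have
\begin{equation}\label{pieces}
\bnorm{\norm{f_k}_r}_{\ell^q}+\norm{g}_q\lesssim\norm{f}_{E^r_q}.
\end{equation}
The next lemma reduces amalgam estimates for $U$ to Lebesgue estimates for the Poisson integrals of $f_k$ and $g$.

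\begin{lemma}\label{lem:loc}
For $1\le s,p,m\le\infty$, $t>0$ and $0<T\le\infty$,
\begin{align}
\norm{U(t)}_{E^p_m}&\lesssim\one_{t<1}\bnorm{\norm{H_t*f_k}_p}_{\ell^m}+\norm{V(t)}_m,\label{loc1}\\
\norm{U}_{E^{s,p}_{T,m}}&\lesssim\bnorm{\norm{H_t*f_k}_{L^s(0,\infty;L^p)}}_{\ell^m}+\bnorm{\norm{V}_{L^s_t(0,T)}}_{L^m_x}.\label{loc2}
\end{align}
\end{lemma}

\begin{proof}
Let $x,x'\in B_1(k)$. In $U(x,t)=\int H_t(x-y)f(y)\,dy$, the points with $|x-y|+\sqrt t<1$ contribute at most $\one_{t<1}(H_t*f_k)(x)$. For any other $y$ and any $z\in B_1(y)$,
\[
|x'-z|+\sqrt{1+t}\le|x-y|+\sqrt t+4\le5\big(|x-y|+\sqrt t\big),
\]
so $H_t(x-y)\lesssim H_{1+t}(x'-z)$ by \eqref{H}. Averaging in $z$ and integrating against $f(y)\,dy$ shows that these points contribute at most $CV(x',t)$. Therefore
\[
\norm{U(t)}_{L^p(B_1(k))}\lesssim\one_{t<1}\norm{H_t*f_k}_p+V(x',t)\qquad\text{for every }x'\in B_1(k).
\]
The balls $B_{1/2}(k)$ are disjoint, so $\norm{\inf_{B_1(k)}W}_{\ell^m}\lesssim\norm{W}_m$ for every $W\ge0$. The choice $W=V(t)$ gives \eqref{loc1}. Taking the $L^s(0,T)$ norm first and choosing $W=\norm{V}_{L^s_t(0,T)}$ gives \eqref{loc2}.
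\end{proof}

\begin{lemma}\label{lem:decay}
For $t>0$,
\begin{align}
\norm{U(t)}_{E^p_q}&\lesssim\big(1+t^{-\frac32(\frac1r-\frac1p)}\big)\norm{f}_{E^r_q}&&\text{if }r\le p\le\infty,\label{dec1}\\
\norm{U(t)}_{E^\infty_{q_2}}&\lesssim t^{-\frac12}\norm{f}_{E^3_q}&&\text{if }r=3,\ q\le3,\ \tfrac1{q_2}=\tfrac1q-\tfrac13.\label{dec2}
\end{align}
\end{lemma}

\begin{proof}
Apply \eqref{young} to both terms of \eqref{loc1} and use \eqref{pieces}. For $p\ge r$ and $m\ge q$ this gives
\[
\norm{U(t)}_{E^p_m}\lesssim\Big(\one_{t<1}\,t^{-\frac32(\frac1r-\frac1p)}+(1+t)^{-\frac32(\frac1q-\frac1m)}\Big)\norm{f}_{E^r_q},
\]
which contains both claims.
\end{proof}

\subsection{Spacetime integral estimates}

We use two textbook theorems. By the Marcinkiewicz theorem \cite[Theorem 1.3.2]{Grafakos}, a sublinear operator of weak types $(1,1)$ and $(p,p)$ is of strong type $(r,r)$ for $1<r<p$. By the Hardy--Littlewood--Sobolev inequality \cite[Chapter V, Theorem 1]{Stein}, convolution with $|x|^{\alpha-3}$ maps $L^r(\R^3)$ to $L^p(\R^3)$ when $1<r<p<\infty$ and $\alpha=\frac3r-\frac3p$.

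\begin{lemma}\label{lem:leb}
If $(r,s,p)$ is admissible and $h\in L^r$, then
\begin{align}
\norm{H_t*h}_{L^s(0,\infty;L^p)}&\lesssim\norm{h}_r,\label{HL}\\
\bnorm{\norm{H_t*h}_{L^s_t(0,\infty)}}_{L^p_x}&\lesssim\norm{h}_r\qquad\text{if }s<\infty.\label{HLS}
\end{align}
\end{lemma}

\begin{proof}
For $s=\infty$, \eqref{HL} is \eqref{young}. Let $s<\infty$, so that $r<p$. Write $\sigma=t^{3/2}$ and $\Lambda h(\sigma)=\sigma^{-1/p}\norm{H_t*h}_p$. By \eqref{young}, $\Lambda h(\sigma)\lesssim\sigma^{-1/b}\norm{h}_b$ for $1\le b\le p$. Thus the sublinear operator $\Lambda$ is of weak types $(1,1)$ and $(p,p)$, and so $\norm{\Lambda h}_{L^r(0,\infty)}\lesssim\norm{h}_r$. It follows that
\[
\psi(t)=t^{1/s}\norm{H_t*h}_p=\sigma^{1/r}\Lambda h(\sigma)
\]
has norm at most $C\norm{h}_r$ in both $L^r(dt/t)$ and $L^\infty$. Since $s\ge r$, the same is true in $L^s(dt/t)$. This is \eqref{HL}.

By scaling, $\norm{H_t(x)}_{L^s_t(0,\infty)}=C|x|^{\frac2s-3}$, and $C$ is finite because $\frac32s>1$. Minkowski's inequality and the Hardy--Littlewood--Sobolev inequality with $\alpha=\frac2s$ now give \eqref{HLS}.
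\end{proof}

\begin{lemma}\label{lem:st}
Let $(r,s,p)$ be admissible and $q\le m\le\infty$.

\textup{(a)} For $0<T<\infty$ and $\epsilon>0$,
\[
\norm{U}_{E^{s,p}_{T,m}}+\one_{q\le s}\norm{U}_{L^s_TE^p_m}\lesssim\big(1+T^{\frac1s+\epsilon}\big)\norm{f}_{E^r_q}.
\]

\textup{(b)} If $r=3$, $q\le3$ and \eqref{mcond} holds, then
\[
\norm{U}_{E^{s,p}_{\infty,m}}+\norm{U}_{L^s_\infty E^p_m}\lesssim\norm{f}_{E^3_q}.
\]
\end{lemma}

\begin{proof}
By \eqref{HL} and \eqref{pieces},
\begin{equation}\label{near}
\bnorm{\norm{H_t*f_k}_{L^s(0,\infty;L^p)}}_{\ell^q}\lesssim\norm{f}_{E^r_q}.
\end{equation}
This bounds the first term of \eqref{loc2}. When $q\le s$ it also bounds the $L^s_t$ norm of the first term of \eqref{loc1}, by $\ell^q\subset\ell^m$ and Minkowski's inequality. It remains to estimate $V$.

(a) We may assume $m=q$ and $\epsilon\le\frac12$, and by \eqref{mink} only the first norm needs a bound. For $t<T$, \eqref{H} gives $H_{1+t}\lesssim(1+T)^\epsilon\kappa$, where $\kappa(x)=(1+|x|)^{-3-2\epsilon}$ is integrable. Hence
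\[
\bnorm{\norm{V}_{L^s_t(0,T)}}_{L^q_x}\lesssim T^{\frac1s}(1+T)^\epsilon\norm{\kappa*g}_q\lesssim\big(1+T^{\frac1s+\epsilon}\big)\norm{g}_q .
\]
Conclude by \eqref{loc2} and \eqref{pieces}.

(b) If $q=1$, increase $q$ slightly. This preserves $m\ge m_1$ and does not increase $\norm{f}_{E^3_q}$. So we may assume $q>1$, and then $m=m_1$. As $1<q\le3\le s$, the triple $(q,s,m)$ is admissible. Lemma \ref{lem:leb} for this triple, with $h=g$, bounds both $\norm{V}_{L^s(0,\infty;L^m)}$ and $\bnorm{\norm{V}_{L^s_t(0,\infty)}}_{L^m_x}$ by $C\norm{g}_q$. Conclude by \eqref{loc1}, \eqref{loc2} and \eqref{pieces}.
\end{proof}

\section{The Navier-Stokes equations in amalgam spaces}\label{sec3}

From now on $u_0\in L^1_\uloc$ is divergence free, and
\[
U(t)=H_t*|u_0|,\qquad\eta(T)=\sup_{0<t<T}t^{\frac12}\norm{U(t)}_\infty .
\]

\subsection{Dominated solutions, continuity and uniqueness}

The following is the only fixed point argument in the paper.

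\begin{proposition}\label{prop:dom}
There is an absolute constant $\eta_0>0$ such that, if $0<T\le\infty$ and $\eta(T)\le\eta_0$, then \eqref{NS} has a mild solution on $(0,T)$ with
\begin{equation}\label{dom}
|u(x,t)|\lesssim U(x,t),\qquad|u(x,t)-e^{t\Delta}u_0(x)|\lesssim\eta(t)\,U(x,t).
\end{equation}
\end{proposition}

\begin{proof}
We may assume $u_0\ne0$, so that $0<U<\infty$ everywhere. Let $X$ be the Banach space of Borel vector fields on $\R^3\times(0,T)$ with $\norm{v}_X=\sup|v|/U<\infty$. By Lemma \ref{lem:kernel},
\[
\norm{e^{t\Delta}u_0}_X\le A,\qquad H_{t-\tau}*U(\tau)\le\sqrt2\,U(t).
\]
If $|v|,|w|\le U$, then $|v||w|(\tau)\le\eta(t)\tau^{-1/2}U(\tau)$ for $\tau<t$. Hence
\begin{equation}\label{bilinear}
|B(v,w)(t)|\le A\eta(t)\int_0^t\frac{H_{t-\tau}*U(\tau)}{(t-\tau)^{1/2}\tau^{1/2}}\,d\tau\le\sqrt2\,\pi A\,\eta(t)\,U(t).
\end{equation}
With $\eta_0=(8\sqrt2\,\pi A^2)^{-1}$ we get $\norm{B(v,w)}_X\le(8A)^{-1}\norm{v}_X\norm{w}_X$. So $v\mapsto e^{t\Delta}u_0-B(v,v)$ maps the ball $\norm{v}_X\le2A$ into itself and has Lipschitz constant $\frac12$ there. Its fixed point satisfies \eqref{dom}, the second bound being \eqref{bilinear}.
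\end{proof}

\begin{lemma}\label{lem:cont}
If also $u_0\in E^r_q$, then this solution lies in $C((0,T);E^r_q)$, and
\begin{equation}\label{persist}
\norm{u(t)}_{E^r_q}\lesssim\norm{u_0}_{E^r_q},\qquad\norm{u(t)-e^{t\Delta}u_0}_{E^r_q}\lesssim\eta(t)\norm{u_0}_{E^r_q}.
\end{equation}
If $r,q<\infty$ and $\eta(0^+)=0$, then $u\in C([0,T);E^r_q)$ with $u(0)=u_0$.
\end{lemma}

\begin{proof}
The bounds \eqref{persist} follow from \eqref{dom} and \eqref{conv}. Together with \eqref{approx} they give continuity at $t=0$ under the stated conditions.

Now let $0<h\le t$ and $t+h<T$. By \eqref{dom} and \eqref{persist}, $\norm{u\otimes u(\tau)}_{E^r_q}\lesssim\tau^{-1/2}\norm{u_0}_{E^r_q}$. We have $\norm{\Gamma_{t+h}-\Gamma_t}_1\lesssim h/t$, and \eqref{oseen} gives
\[
\norm{\nabla S(\tau)}_1\lesssim\tau^{-\frac12},\qquad\norm{\nabla S(\tau+h)-\nabla S(\tau)}_1\lesssim\tau^{-\frac12}-(\tau+h)^{-\frac12}.
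\]
So, by \eqref{conv}, $\norm{u(t+h)-u(t)}_{E^r_q}$ is at most $C\norm{u_0}_{E^r_q}$ times
\[
\frac ht+\int_0^t\Big(\frac1{\sqrt{t-\tau}}-\frac1{\sqrt{t+h-\tau}}\Big)\frac{d\tau}{\sqrt\tau}+\int_t^{t+h}\frac1{\sqrt{t+h-\tau}}\,\frac{d\tau}{\sqrt\tau}.
\]
The two integrals are equal, because $\int_0^b(b-\tau)^{-1/2}\tau^{-1/2}d\tau=\pi$ for every $b>0$. The second is at most $2\sqrt{h/t}$. This proves continuity for $t>0$.
\end{proof}

All three uniqueness statements will come from the usual argument in Kato's weighted classes.

\begin{lemma}\label{lem:uniq}
Let $3<\rho<\infty$ and $a=\frac12-\frac3{2\rho}$. There is $c_\rho>0$ with the following property. Let $u,v$ be mild solutions on $(0,T)$ with the same data, and put
\[
N(t)=t^a\big(\norm{u(t)}_{L^\rho_\uloc}+\norm{v(t)}_{L^\rho_\uloc}\big).
\]
If $N$ is bounded and $\limsup_{t\to0^+}N(t)\le c_\rho$, then $u=v$. (Exceptional null sets of times may be ignored.)
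\end{lemma}

\begin{proof}
Lemma \ref{lem:kernel} and \eqref{dec1} give
\[
\norm{\nabla S(t)*F}_{L^\rho_\uloc}\lesssim t^{a-1}\norm{F}_{L^{\rho/2}_\uloc}\qquad(0<t\le1).
\]
Let $w=u-v$, so that $w=-B(w,u)-B(v,w)$. Let $t_0\ge0$ be maximal such that $w=0$ on $(0,t_0)$, and suppose $t_0<T$. Take $0<\delta<\min(1,T-t_0)$, and put $I=(t_0,t_0+\delta)$ and $D=\sup_It^a\norm{w(t)}_{L^\rho_\uloc}<\infty$. By H\"older's inequality,
\[
D\le CD\,\sup_IN\,\cdot\,\sup_{t\in I}\ t^a\!\int_{t_0}^t(t-\tau)^{a-1}\tau^{-2a}\,d\tau .
\]
If $t_0=0$, the last factor is a finite constant depending only on $a\in(0,\frac12)$, and $\sup_IN\le2c_\rho$ for small $\delta$. If $t_0>0$, the last factor is $O(\delta^a)$. In both cases $D\le D/2$ once $c_\rho$ and $\delta$ are small. So $w=0$ on $I$, contradicting the choice of $t_0$.
\end{proof}

\subsection{Subcritical data}

\begin{proof}[Proof of Theorem \ref{thm1}]
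By \eqref{dec1} with $p=\infty$, for every $r\ge3$ and $t>0$,
\begin{equation}\label{eta}
\eta(t)\le\sup_{0<\tau<t}\tau^{\frac12}\norm{U(\tau)}_{E^\infty_q}\lesssim\big(t^{\frac12-\frac3{2r}}+t^{\frac12}\big)\norm{u_0}_{E^r_q}.
\end{equation}
Thus $\eta(2T)\le\eta_0$ if $c$ is small, and $\eta(0^+)=0$ because $r>3$. Proposition \ref{prop:dom} gives a solution on $(0,2T)$. Lemma \ref{lem:cont} gives its bound in $E^r_q$, its continuity, and its behavior at $t=0$. Estimate \eqref{st1} follows from \eqref{dom} and Lemma \ref{lem:st}(a).

For two solutions in $L^\infty(0,T;E^r_q)$, Lemma \ref{lem:uniq} applies with $\rho=\min(r,6)$, since $N(t)=O(t^a)$.
\end{proof}

\subsection{Small critical data}

We first note that
\begin{equation}\label{vanish}
\eta(0^+)=0\qquad\text{if }u_0\in E^3_q\text{ and }q<\infty.
\end{equation}
Indeed, for $\varphi\in C_c$ we have $|u_0|\le|\varphi|+|u_0-\varphi|$, so \eqref{eta} gives
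\[
\eta(t)\le t^{1/2}\norm{\varphi}_\infty+C(1+t^{1/2})\norm{u_0-\varphi}_{E^3_q},
\]
and $C_c$ is dense in $E^3_q$.

\begin{proof}[Proof of Theorem \ref{thm2}]
By \eqref{eta}, $\eta(T)\lesssim c$, so Proposition \ref{prop:dom} gives a solution $u$ when $c$ is small. The bounds \eqref{bound2} and \eqref{st1} follow from \eqref{dom}, \eqref{dec1} and Lemma \ref{lem:st}(a). Continuity in $E^3_q$ follows from Lemma \ref{lem:cont} and \eqref{vanish}.

Let $F(v)=\sup_{0<t<T}t^{1/4}\norm{v(t)}_{E^6_q}$. Both $u$ and $e^{t\Delta}u_0$ are dominated by $U$, so \eqref{dec1} gives $F(u)+F(e^{t\Delta}u_0)\lesssim c$. By \eqref{conv} and \eqref{dom},
\[
\norm{B(u,u)(t)}_{E^6_q}\lesssim\eta(T)F(u)\int_0^t(t-\tau)^{-\frac12}\tau^{-\frac34}\,d\tau\lesssim c\,F(u)\,t^{-\frac14}.
\]
For small $c$ this yields $F(u)\le F(e^{t\Delta}u_0)+\frac12F(u)$, which is \eqref{class2}. Any two solutions satisfying \eqref{class2} have $N\lesssim c$ in Lemma \ref{lem:uniq} with $\rho=6$, so they coincide.

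Finally, let $q=\infty$ and let $K$ be a ball. By \eqref{conv} and \eqref{persist},
\[
\norm{B(u,u)(t)}_{L^{3/2}_\uloc}\lesssim t^{1/2}\norm{u_0}_{L^3_\uloc}^2 .
\]
With \eqref{approx}, this shows that $u(t)\to u_0$ in measure on $K$. Also $|u(t)|\lesssim U(t)$, and $U(t)\to|u_0|$ in $L^3(K)$ by \eqref{approx}. Hence $|u(t_n)|^3$ is uniformly integrable on $K$ along any sequence $t_n\to0$, and Vitali's theorem gives $u(t)\to u_0$ in $L^3(K)$.
\end{proof}

\subsection{Critical data with spatial decay}

\begin{proof}[Proof of Theorem \ref{thm3}]
By \eqref{vanish}, $\eta(T)\le\eta_0$ for some $T>0$. By \eqref{dec2}, $\eta(\infty)\lesssim\norm{u_0}_{E^3_q}$, so we can take $T=\infty$ for small data. Let $u$ be given by Proposition \ref{prop:dom}. Lemma \ref{lem:cont} and \eqref{vanish} give the first inclusion in \eqref{class3}, and \eqref{dom} and \eqref{dec2} give the second. All the spacetime bounds follow from \eqref{dom} and Lemma \ref{lem:st}.

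For uniqueness, let $v$ satisfy \eqref{class3} and put $M=\sup_{0<t<T}t^{1/2}\norm{v(t)}_\infty<\infty$. For $\varphi\in C_c$, interpolation between $L^\infty$ and $L^3$ gives
\[
t^{\frac14}\norm{v(t)}_{L^6_\uloc}\le t^{\frac14}\norm{\varphi}_{L^6_\uloc}+\big(M+t^{\frac12}\norm{\varphi}_\infty\big)^{\frac12}\norm{v(t)-\varphi}_{E^3_q}^{\frac12}.
\]
Taking $\varphi=0$ shows that the left side is bounded. Taking $\varphi$ close to $v(0)$ in $E^3_q$ shows that it tends to $0$ as $t\to0^+$. This applies to $u$ as well, so Lemma \ref{lem:uniq} with $\rho=6$ gives $v=u$.
\end{proof}

\end{document}
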